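\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Hamiltonian cycles in Dirac graphs]{On the minimum number of Hamiltonian cycles\\ in Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimum number of Hamiltonian cycles in a graph with $n$ vertices and minimum degree at least $n/2$, exactly for large even $n$ and asymptotically for odd $n$. For large even $n$, the unique extremal graph consists of two cliques joined by a perfect matching. We also obtain sharp asymptotics for minimum degree $\delta n$, for every $\delta>1/2$. These minima were previously known up to a factor $e^{o(n)}$.
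\end{abstract}

\maketitle

\section{Introduction}

An entropy calculation finds the exponential order of a counting problem, and in doing so it may give the same value to very different objects. To decide which of them is extremal, one has to find what the calculation left out. This paper does so for Hamiltonian cycles in graphs of large minimum degree.

A \emph{Dirac graph} is a simple graph with $n\ge3$ vertices and minimum degree at least $n/2$. Every such graph is Hamiltonian \cite{Dir}. Denote by $\Psi(G)$ the number of Hamiltonian cycles in $G$, and let
\[
\Psi(n,d):=\min\bigl\{\Psi(G)\,:\,G \text{ has $n$ vertices and minimum degree at least } d\bigr\}.
\]
The question of how many Hamiltonian cycles a Dirac graph must have goes back to Bondy \cite{Bon}. The natural guess is the \emph{independence heuristic}, which treats the edges of a cycle as present independently with probability $d/(n-1)$:
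\begin{equation}\label{eq:IH}
\Psi(n,d)\,\approx\,\rE(n,d):=\frac{(n-1)!}{2}\Bigl(\frac{d}{n-1}\Bigr)^{n}.
\end{equation}

S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} proved that Dirac graphs have at least $c^n n!$ Hamiltonian cycles, and conjectured that $c=\frac12-o(1)$ works. Cuckler and Kahn \cite{CK} confirmed this. For all $d\ge n/2$, their theorem gives
\begin{equation}\label{eq:CK}
\Psi(n,d)\,\ge\, e^{-o(n)}\,\rE(n,d).
\end{equation}
As far as we know, this has remained the best bound. It does not identify the extremal graphs, since all regular Dirac graphs of a given degree have the same entropy.

We remove the error term in \eqref{eq:CK}. The precise statements, including the exact minimum for large even $n$, are in the next section. In terms of \eqref{eq:IH} they say the following.

\begin{corollary}\label{cor:main}
As $n\to\infty$, we have:
\[
\frac{\Psi(n,d)}{\rE(n,d)}\,=\,
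\begin{cases}
e^{1/\delta-1}\sqrt{2\delta-1}+o(1) & \text{if \ } d/n\to\delta\in(\tfrac12,1],\\[2pt]
\Theta\bigl(n^{-1/2}\bigr) & \text{if \ } d=\lceil n/2\rceil.
\end{cases}
\]
\end{corollary}

Thus the heuristic has the correct order above the Dirac threshold, and overcounts by an unbounded factor at the threshold.

The plan of the proof comes from the work of Lyu and Pak \cite{LP} on contingency tables. They replace the count by the entropy of Barvinok's \emph{typical table} \cite{Bar}, and compare it with the independence heuristic. The heuristic fails when the typical table concentrates its mass in one block. We use the typical table of the adjacency matrix. While this table has a spectral gap, it determines $\Psi(G)$ asymptotically. When the gap closes, its mass concentrates in two blocks, and we condition on the few arcs of the cycle outside these blocks. The minimum is attained in this second phase.

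\section{Main results}

\subsection{Dirac graphs}
Let $I_k(x)=\sum_{j\ge0}\frac{(x/2)^{2j+k}}{j!\,(j+k)!}$ denote the modified Bessel functions. The \emph{prism} $K_h\,\square\,K_2$ consists of two disjoint copies of $K_h$ joined by a perfect matching.

\begin{theorem}[Main theorem]\label{thm:main}
$(i)$ For all sufficiently large even $n=2h$, the prism $K_h\,\square\,K_2$ is the unique Dirac graph on $n$ vertices with the fewest Hamiltonian cycles. Therefore,
\[
\Psi(n,h)\,=\,\sum_{k=1}^{\lfloor h/2\rfloor}\binom{h}{2k}(2k-1)!\left(\frac{(h-k-1)!}{(k-1)!}\right)^{2}\,\sim\,\frac{I_1(2)}{2}\,\Gamma(n/2)^2 .
\]
$(ii)$ For odd $n\to\infty$, we have:
\[
\Psi\bigl(n,\tfrac{n+1}{2}\bigr)\,\sim\,\frac38\bigl(I_0(3)+I_1(3)\bigr)\,\Gamma(n/2)^2 .
\]
\end{theorem}

The constants are $0.7953\ldots$ and $3.3128\ldots$ The asymptotics in $(ii)$ is attained by two sparsely joined cliques, together with one vertex adjacent to half of each clique.

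\subsection{Larger degrees}
The \emph{correlation ratio} $\Psi(n,d)/\rE(n,d)$ has a limit above the threshold.

\begin{theorem}\label{thm:dense}
Let $d\le n-1$ and $d/n\to\delta\in(\frac12,1]$. Then
\[
\Psi(n,d)\,\sim\, e^{1/\delta-1}\sqrt{2\delta-1}\;\rE(n,d).
\]
\end{theorem}

Here the minimum is attained asymptotically by complements of regular bipartite graphs. Finally, we have a bound that holds for all degrees. Throughout the paper, let $D:=2d-n+2$.

\begin{theorem}\label{thm:all}
There is an absolute constant $c>0$ such that $\Psi(n,d)\ge c\sqrt{D/n}\;\rE(n,d)$, for all $n\ge3$ and $n/2\le d\le n-1$.
\end{theorem}

Note that
\begin{equation}\label{eq:scale}
\rE(n,d)\asymp d^ne^{-n}/\sqrt n\,,\qquad\text{and}\qquad \rE(n,d)\asymp\sqrt n\;\Gamma(n/2)^2\quad\text{if } D=O(1).
\end{equation}
So Corollary~\ref{cor:main} follows from Theorems~\ref{thm:main} and~\ref{thm:dense}.

\section{Typical tables}

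For an $m\times m$ matrix $M$, let $\per M=\sum_\sigma\prod_i M_{i\sigma(i)}$, and let $\ham M$ be the same sum over the $m$-cycles $\sigma$ only. We write $M(S,T)$ for the sum of the entries in $S\times T$, and $|M|$ for the sum of all entries. The all-ones matrix is $J$, and the operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letters $c,C$ denote positive constants which may change from line to line.

The adjacency matrix of $G$ is denoted by $A$. Then $\ham A=2\Psi(G)$. The permanent $\per A$ counts \emph{cycle covers}: permutations $\sigma$ all of whose \emph{arcs} $(v,\sigma(v))$ run along edges of $G$.

\begin{definition}[Typical table]
Let $A$ be an $m\times m$ 0-1 matrix with $\per A>0$. Its \emph{typical table} $Z$ maximizes $g(Z):=-\sum Z_{ij}\log Z_{ij}$ among the doubly stochastic matrices supported on $A$.
\end{definition}

On its support, $Z$ has the form $Z_{ij}=x_iy_j$. Suppose $A$ is \emph{fully indecomposable}, i.e.\ $A(S,T)>0$ for all nonempty $S,T$ with $|S|+|T|\ge m$. Then $Z_{ij}=x_iA_{ij}y_j$ with $x,y>0$ unique up to a scalar \cite{SK}, and we can take $x=y$ if $A$ is symmetric. In this case
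\[
\per A=e^{g(Z)}\per Z,\qquad \ham A=e^{g(Z)}\ham Z .
\]
In general, $\per A\ge e^{g(Z)}\per Z$, and $\per Z\ge m!/m^m$ by the van der Waerden inequality (see \cite{Gur}).

\begin{theorem}[\cite{CK}]\label{thm:CK}
If $G$ has minimum degree at least $d\ge n/2$, then $g(Z)\ge n\log d$. In particular, $\per A\ge n!\,(d/n)^n$.
\end{theorem}

\begin{definition}
Let $0<\gamma\le\frac12$. An $m\times m$ 0-1 matrix $A$ is \emph{$\gamma$-robust} if $A(S,T)\ge\gamma|S||T|$ whenever $|S|+|T|\ge(1-\gamma)m$.
\end{definition}

This property is invariant under permutations of the rows and of the columns. Deleting $k\le\gamma m/2$ rows and $k$ columns leaves a $\gamma/2$-robust matrix. A matrix with $o(m^2)$ zeros and all line sums at least $\theta m$ is $\theta/8$-robust for large $m$. Indeed, use the line sums if the smaller of $S,T$ has size at most $\theta m/4$, and the number of zeros otherwise.

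\begin{lemma}\label{lem:robust}
Fix $\gamma$. Let $A$ be a $\gamma$-robust $m\times m$ matrix with typical table $Z=(x_iA_{ij}y_j)$, and let $B=Z-J/m$. The following hold uniformly as $m\to\infty$.
\begin{enumerate}
\item[(a)] $x_iy_j\asymp 1/m$ for all $i,j$, and $\|B\|\le\rho$ for some $\rho=\rho(\gamma)<1$. Both $\det(\Id-B)$ and $\det(\Id-BB^{T})$ are of order $1$.
\item[(b)] $\per Z\sim (m!/m^m)\det(\Id-BB^T)^{-1/2}$.
\item[(c)] Let $M=(x_i'A_{ij}y_j')$ have $x_i'y_j'\asymp1/m$ and line sums $1+O(1/m)$. Then $x_iy_j\sim x_i'y_j'$ for all $i,j$, and $\per M\sim e^{|M|-m}\per Z$.
\item[(d)] If $A'$ is obtained by deleting rows $S$ and columns $T$, where $|S|=|T|=O(1)$, then $\per A'\sim\per A\,\prod_{i\in S}x_i\prod_{j\in T}y_j$.
\item[(e)] $\ham A\sim \frac1m\det(\Id-B)\per A$.
\item[(f)] If $A$ has $o(m^2)$ zeros, then $\det(\Id-BB^T)\to1$. If also $\tr A=o(m)$, then $\det(\Id-B)\to e$.
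\end{enumerate}
\end{lemma}

Formula (b) is due to McCullagh \cite{McC}, see $\S$\ref{ss:credit}. We prove the whole lemma in Section~\ref{sec:robust}.

\section{Proof of Theorem~\ref{thm:dense}}

Let $G$ have minimum degree at least $d$, where $d/n\to\delta>\frac12$, and let $k=n-d$. Then $A$ is $\gamma$-robust with $\gamma=(2\delta-1)/4$. Since $B$ is symmetric and $\tr B=-1$, Lemma~\ref{lem:robust}(b,e) gives
\begin{equation}\label{eq:ratio}
\frac{\Psi(G)}{\rE(n,d)}\,\sim\,\exp\Bigl(g(Z)-n\log d\,-\sum_{j=3,5,\ldots}\frac{\tr B^j}{j}\Bigr),\qquad\text{where}\quad |\tr B^j|\le C\rho^{j}.
\end{equation}
We need a stability version of Theorem~\ref{thm:CK}.

\begin{lemma}\label{lem:stab}
If $g(Z)\le n\log d+o(n)$, then $\|Z-A/d\|_F\to0$.
\end{lemma}

\begin{proof}
Write $Z_{ij}=x_iA_{ij}x_j$ with $x_1\ge\dots\ge x_n$. All $x_i$ are of order $n^{-1/2}$. We claim that
\[
x^T(J-A)x\,\le\,(x_1+\dots+x_k)^2+k\sum_{i>k}x_i^2 .
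\]
The vector $x$ is a nonnegative combination of indicators of intervals $[s]=\{1,\dots,s\}$. So it suffices to compare the two bilinear forms on the indicators of $[s]$ and $[t]$, where $s\le t$. The right form equals $s\min\{k,t\}$, and this bounds the number of zeros of $A$ in $[s]\times[t]$.

Let $a=(x_1+\dots+x_k)/k$. The $d$ numbers $x_i/a$ with $i>k$ lie in $(0,1]$. Denote by $u,v,V$ their arithmetic mean, geometric mean and variance. The Cartwright--Field inequality \cite{CF} states that $u-v\ge V/2$ for any numbers in $(0,1]$. Together with the claim and the AM--GM inequality, it gives
\begin{align*}
n=x^TAx\,&\ge\, a^2d\,\bigl[k(2u-V)+(d-k)u^2\bigr]\,\ge\, a^2d\,\bigl[2kv+(d-k)v^2\bigr]\\
&\ge\, nd\,a^2v^{2d/n}\,\ge\, nd\,\Bigl(\prod x_i\Bigr)^{2/n}=\,nd\,e^{-g(Z)/n}\,\ge\,(1-o(1))\,n .
\end{align*}
So every step is tight up to a factor $1+o(1)$. Since $d-k\asymp n$, the second step forces $u-v\to0$, and so $V\to0$. If $\delta<1$, the third step forces $v\to1$, and the fourth forces the variance of $x_1/a,\dots,x_k/a$ to tend to zero. If $\delta=1$, then $k=o(n)$. In both cases, all but $o(n)$ of the $x_i$ are asymptotically equal. Their common value is $(1+o(1))d^{-1/2}$, because $g(Z)=n\log d+o(n)$.
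\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For the lower bound, by \eqref{eq:ratio} we may assume that $g(Z)\le n\log d+O(1)$. Let $\mu=k/d$ and $W=\mu J/n-B$. By the lemma, $\|W-(J-A)/d\|_F\to0$. Since $BJ=JB=0$, for every fixed odd $j\ge3$ we have:
\begin{equation}\label{eq:odd}
\tr B^j\,=\,\mu^j-\tr W^j\,=\,\mu^j-d^{-j}\tr(J-A)^j+o(1)\,\le\,\mu^j+o(1).
\end{equation}
By Theorem~\ref{thm:CK} and dominated convergence, the ratio \eqref{eq:ratio} is at least
\[
e^{\mu}\sqrt{\frac{1-\mu}{1+\mu}}-o(1)\,=\,e^{1/\delta-1}\sqrt{2\delta-1}-o(1).
\]

For the upper bound, let $r=n-1-d$. For even $n$, let $G$ be the complement of an $r$-regular bipartite graph. For odd $n$, start with an $r$-regular bipartite graph on $n-1$ vertices. Delete a matching with $\lfloor r/2\rfloor$ edges, join a new vertex to its endpoints, and take the complement. In both cases $g(Z)\le\sum_v\log\deg(v)\le n\log d+o(1)$. Moreover, $J-A$ differs from the adjacency matrix of a bipartite graph in $O(n)$ entries. Hence \eqref{eq:odd} is an asymptotic equality.
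\end{proof}

\section{Graphs which are not robust}

In this section $G$ runs through a sequence of graphs with $n\to\infty$ and minimum degree at least $d\ge h:=n/2$. We pass to subsequences freely.

\subsection{Three types}
The following case division is standard for Dirac graphs (cf.\ \cite{KLS}).

\begin{lemma}\label{lem:types}
Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(R)] $A$ is $\gamma$-robust for a fixed $\gamma>0$.
\item[(B)] There is a vertex partition $X\cup Y$ with $0\le a:=|X|-|Y|=o(n)$, and with $o(n^2)$ non-edges between the sides. Every vertex has at least $n/200$ neighbors on the other side, and one side spans $o(n^2)$ edges. Either $a\le1$, or all degrees in $G[X]$ are below $n/100$.
\item[(C)] There is a vertex partition $X\cup Y$ with $|X|,|Y|=h+o(n)$, and with $o(n^2)$ edges between the sides. Every vertex has at least half of its neighbors on its own side.
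\end{enumerate}
\end{lemma}

\begin{proof}
If (R) fails, there are nonempty $S,T$ with $|S|+|T|\ge n-o(n)$ and $A(S,T)=o(|S||T|)$. The minimum degree forces $|S|,|T|=h+o(n)$, and then $A$ has $o(n^2)$ zeros in $S\times T^c$. Thus $(S\cap T)\times(S\setminus T)$ has $o(n^2)$ zeros, while its transpose has $o(n^2)$ ones. So we may assume that $S\cap T$ or $S\setminus T$ has size $o(n)$.

In the first case, minimize the number of edges between $X$ and $Y$ over all partitions with both sides of size at least $n/3$. The minimum is $o(n^2)$, so both sides have size $h+o(n)$ by the degree condition. Moving one vertex cannot decrease the cut, and this gives (C).

In the second case, start from the partition $S\cup S^c$. Move the $o(n)$ vertices with fewer than $n/100$ neighbors across, and call the larger side $X$. While $|X|-|Y|\ge2$ and some vertex of $X$ has at least $n/100$ neighbors in $X$, move it to $Y$. Only $o(n)$ vertices are moved in total, and we obtain (B).
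\end{proof}

\subsection{Stray arcs}
The two \emph{main blocks} of $A$ are $X\times Y$ and $Y\times X$ in case (B), and $X\times X$ and $Y\times Y$ in case (C). They have $o(n^2)$ zeros. Arcs of $G$ outside the main blocks are called \emph{stray}.

Let $M$ be a set of stray arcs with distinct tails and distinct heads. Delete the rows of its tails and the columns of its heads. If both main blocks become square, we call $M$ a \emph{configuration}, and denote by $w(M)$ the product of the permanents of the two remaining blocks. This is the number of cycle covers whose set of stray arcs is $M$. A vertex is \emph{touched} if it is an end of an arc in $M$.

Call $M$ \emph{small} if $|M|\le n/1000$. The blocks of a small configuration are $\gamma$-robust with an absolute $\gamma$. Applying Lemma~\ref{lem:robust}(a,d) to a common square submatrix of corresponding blocks, we get
\begin{equation}\label{eq:switch}
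w(M')\,\asymp\, n^{|M|-|M'|}\,w(M)\qquad\text{for small $M,M'$ with } |M\triangle M'|=O(1).
\end{equation}

Fix $\ve>0$, let $j=\lceil\ve n\rceil$, and let $F$ be a set of $o(n^2)$ arcs. The number of permutations using at least $j$ arcs of $F$ is at most
\[
\binom{|F|}{j}(n-j)!\,\le\, n!\,\Bigl(\frac{e^2|F|}{jn}\Bigr)^{j}=\,n!\,e^{-\omega(n)} .
\]
In case (B), a configuration has exactly $a=o(n)$ more arcs in $X$ than in $Y$, and one side spans $o(n^2)$ edges. In both cases, therefore, the configurations which are not small have total weight $n!\,e^{-\omega(n)}$. This is negligible compared to $\rE(n,d)/n$, and we ignore them from now on.

\subsection{Almost bipartite graphs}

\begin{prop}\label{prop:B}
In case {\rm(B)}, we have $\Psi(G)\ge c\,\rE(n,d)$.
\end{prop}

\begin{proof}
Let $W_t$ be the total weight of small configurations containing exactly $t$ directed cycles, and let $W_{-1}=0$. We claim that
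\begin{equation}\label{eq:Wt}
t\,W_t\,\le\, C\,(W_{t-1}+W_{t-2})\qquad\text{for all } t\ge1.
\end{equation}
The left side counts, with weight $w(M)$, configurations $M$ with a marked cycle. Fix one arc $e$ on the marked cycle, and let $K\ge2$ be the number of arcs of $M$ on the same side as $e$.

Suppose the opposite side contains at least $K/2$ arcs of $M$. Delete $e$ and any one of them, to get a configuration $M'$ with $t-1$ or $t-2$ cycles. Given $M'$ and the side, there are at most $K$ choices for $e$, since it closes a maximal path of $M'$. There are at most $n^2$ choices for the other arc. By \eqref{eq:switch}, $w(M)\le Cn^{-2}w(M')$. So this case contributes at most $C(W_{t-1}+W_{t-2})$.

Otherwise $e$ lies in $X$ and $K<2a$, so that $a\ge2$. All degrees in $G[X]$ are then at least $d-|Y|\ge a/2$ and less than $n/100$. Thus $G[X]$ has at least $an/4$ arcs, and at most $4a\cdot 2n/100$ of them meet a touched vertex. Replace $e$ by any of the remaining arcs, of which there are at least $an/8$. The result $M'$ has $t-1$ cycles, satisfies $w(M')\asymp w(M)$, and arises in at most $K^2\le4a^2$ ways. Since $a\le n$, this case contributes at most $CW_{t-1}$. This proves \eqref{eq:Wt}.

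It follows that $W_0\ge c\sum_tW_t\ge c\per A$. Take an acyclic $M$ and any perfect matching of its block $X\times Y$. Together they form disjoint paths which cover all vertices, start in $X$ and end in $Y$. These paths identify the rows of the block $Y\times X$ with its columns. By Lemma~\ref{lem:robust}(a,e), a fraction at least $c/n$ of the perfect matchings of this block complete the paths to a Hamiltonian cycle. Hence $\ham A\ge c\per A/n$, and Theorem~\ref{thm:CK} applies.
\end{proof}

\subsection{Two cliques with many crossing edges}
Assume (C). Edges between $X$ and $Y$ are called \emph{crossing}. Let $b_v<h$ be the number of crossing edges at $v$, and let $\kappa h$ be their total number. On the smaller side $b_v\ge D/2$, so
\begin{equation}\label{eq:kappa}
D/3\,\le\,\kappa\,=\,o(n).
\end{equation}
A configuration $M$ has the same number $K=K(M)$ of arcs in each direction. Let $j(M)$ be the number of its maximal paths which start in $X$ and end in $Y$. It equals the number of those which start in $Y$ and end in $X$.

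\begin{lemma}\label{lem:glue}
Let $M$ be small and acyclic. The number of directed Hamiltonian cycles whose set of stray arcs is $M$ is of order $j(M)\,w(M)/n^2$. If $|M|=O(1)$, it equals $(e^2+o(1))\,j(M)\,w(M)/h^2$.
\end{lemma}

\begin{proof}
Call the maximal paths of $M$ and the untouched vertices \emph{pieces}. A piece has type $XX$, $XY$, $YX$ or $YY$, according to its first and last vertex. If $j=j(M)=0$, there is no Hamiltonian cycle, so let $j\ge1$.

A perfect matching of the block $X\times X$ links pieces into $j$ chains, each leading from a $YX$ piece to an $XY$ piece, and possibly some cycles. Call it \emph{good} if there are no cycles. A bijection $\tau$ between the $XY$ pieces and the $YX$ pieces identifies the rows of the block with its columns. Denote the resulting matrix by $A_\tau$. A good matching is counted by $\ham A_\tau$ for exactly $(j-1)!$ of the $j!$ bijections, and other matchings are never counted. So the number of good matchings is $j$ times the average of $\ham A_\tau$.

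Given a good matching, its chains and the $YY$ pieces identify the rows of the block $Y\times Y$ with its columns. The number of completions to a Hamiltonian cycle is $\ham$ of this matrix. All the matrices involved have trace at most $|M|$. Now apply Lemma~\ref{lem:robust}(a,e,f) to both blocks.
\end{proof}

The next lemma improves the van der Waerden inequality for matrices whose mass is concentrated in two blocks.

\begin{lemma}\label{lem:vdW}
Let $Z$ be an $n\times n$ doubly stochastic matrix, let $X\cup Y$ partition its index set into nonempty parts, and let $z=Z(X,Y)+Z(Y,X)$. Then, for an absolute $c>0$,
\[
\per Z\,\ge\,\frac{c}{\sqrt{1+z}}\cdot\frac{|X|!}{|X|^{|X|}}\cdot\frac{|Y|!}{|Y|^{|Y|}}\,.
\]
\end{lemma}

\begin{proof}
By continuity, assume that $Z$ is positive. Let $p(u)=\prod_i\sum_jZ_{ij}u_j$, and let $q$ be the part of $p$ of degree $|X|$ in the variables $u_X$. We use Gurvits's theorem \cite{Gur}. If $P$ is a homogeneous real stable polynomial of degree $m$ in $m$ variables with nonnegative coefficients, then the coefficient of $u_1\cdots u_m$ in $P$ is at least $(m!/m^m)\inf_{u>0}P(u)/\prod u_j$.

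Products of linear forms with positive coefficients are stable. Stability is preserved by differentiation and by setting a variable to zero. So the theorem applies to the coefficient of $\prod_{j\in X}u_j$ in $p$, as a polynomial in $u_Y$. For fixed $u_Y>0$, it also applies to $q$ as a polynomial in $u_X$, since $q$ is the coefficient of $s^{|Y|}$ in $p(u_X,su_Y)$. It remains to show that $q(u)/\prod u_j\ge c/\sqrt{1+z}$ for all $u>0$.

Let each row $i$ independently choose a column $j$ with probability $Z'_{ij}=Z_{ij}u_j/(Zu)_i$. Let $\xi$ be the number of rows choosing a column in $X$. Then $q(u)=p(u)\,\mathbb P(\xi=|X|)$. Multiplying $u_X$ by a scalar does not change $q(u)/\prod u_j$, so we may assume that $\mathbb E\xi=|X|$. An integer mean of a sum of independent Bernoulli variables is also its mode \cite{Dar}. The variance of $\xi$ is at most $z':=Z'(X,Y)+Z'(Y,X)$. So Chebyshev's inequality gives $\mathbb P(\xi=|X|)\ge c/\sqrt{1+z'}$. On the other hand,
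\[
\log\frac{p(u)}{\prod u_j}\,=\,\sum_{i,j}Z_{ij}\log\frac{Z_{ij}}{Z'_{ij}}\,\ge\,\sum_{i,j}\Bigl(\sqrt{Z_{ij}}-\sqrt{Z'_{ij}}\Bigr)^2\,\ge\,\bigl(\sqrt z-\sqrt{z'}\bigr)^2 .
\]
Since $\sqrt{1+z'}\le\sqrt{1+z}\,\bigl(1+|\sqrt z-\sqrt{z'}|\bigr)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:many}
In case {\rm(C)} with $\kappa\to\infty$, we have $\Psi(G)\ge c\sqrt{\kappa/n}\;\rE(n,d)$.
\end{prop}

\begin{proof}
\emph{Step 1: the permanent.} Both diagonal blocks are robust and there is a crossing edge. So $A$ is fully indecomposable, and $Z_{ij}=x_iA_{ij}x_j$. At most $n/10$ vertices have $x_i>30/\sqrt n$. Otherwise $n/20$ of them lie on one side, and the entries of $Z$ between them sum to more than $n$. A vertex with $x_i<1/(60\sqrt n)$ sends at least half of its row sum to these vertices, so there are at most $n/5$ such vertices. Every vertex therefore has at least $3n/10$ neighbors with $x_j\ge1/(60\sqrt n)$, which gives $x_i=O(n^{-1/2})$ for all $i$. Thus $z=O(\kappa)$ in Lemma~\ref{lem:vdW}. By Theorem~\ref{thm:CK},
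\begin{equation}\label{eq:perlow}
\per A\,\ge\, c\,d^n\,n\,e^{-n}/\sqrt\kappa\,.
\end{equation}

\emph{Step 2: untouched edges.} Let $w_K$ be the total weight of configurations with $K(M)=K$. Deleting one arc in each direction and using \eqref{eq:switch}, we get
\begin{equation}\label{eq:tail}
K^2w_K\,\le\, C\kappa^2w_{K-1}\qquad\text{for } 2\le 2K\le n/1000 .
\end{equation}
So for a large constant $C_0$, the family $\mathcal M$ of configurations with $K\le C_0\kappa$ has weight at least $\frac34\per A$. Let $U(M)$ be the number of crossing edges with both ends untouched. We claim that
\begin{equation}\label{eq:U}
\sum_{M\in\mathcal M}U(M)\,w(M)\,\ge\, c\,\kappa h\per A .
\end{equation}
If $K\le\kappa/16$, then $U\ge\kappa h-4Kh\ge\kappa h/2$. So we may assume that the configurations in $\mathcal M$ with $K>\kappa/16$ have weight at least $\frac12\per A$.

Fix a crossing edge $xy$. From such a configuration delete the $\ell\le4$ arcs at $x$ or $y$, and then $r\le4$ further arcs to make the two directions equal in number. There are at least $(\kappa/32)^r$ ordered choices. Each result arises in at most $(4n)^\ell(2\kappa h)^r$ ways, and the weight grows by a factor of order $n^{\ell+r}$. Hence the configurations in $\mathcal M$ which leave $x$ and $y$ untouched have weight at least $c\per A$. Summing over $xy$ gives \eqref{eq:U}.

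\emph{Step 3: crossing paths.} Add to $M\in\mathcal M$ two disjoint untouched crossing edges, oriented in opposite directions. There are at least $U(U-2h)_+$ choices. By \eqref{eq:U}, convexity and $\kappa\to\infty$, we have $\sum_{\mathcal M}U(U-2h)_+\,w\ge c\kappa^2h^2\per A$. Each result $M'$ arises in at most $j(M')(C_0\kappa+1)$ ways, and has weight of order $n^{-2}w(M)$. Summing over all small configurations, we obtain
\begin{equation}\label{eq:jw}
\sum_{M}j(M)\,w(M)\,\ge\, c\,\kappa\per A .
\end{equation}
Deleting a cycle of length $2\ell$ from $M$ preserves $j(M)$, and multiplies the weight by at least $(cn)^{2\ell}$. There are at most $(\kappa h)^\ell$ such cycles of stray arcs. Hence the configurations containing a cycle contribute a fraction at most $\sum_{\ell\ge1}(C\kappa/n)^\ell=o(1)$ of the sum in \eqref{eq:jw}. By Lemma~\ref{lem:glue}, $\ham A\ge c\kappa\per A/n^2$. Now use \eqref{eq:perlow} and \eqref{eq:scale}.
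\end{proof}

\subsection{Two cliques with few crossing edges}
Assume (C) with $\kappa=O(1)$. Then $D=O(1)$ by \eqref{eq:kappa}. Averaging the degrees over each side gives $|X|,|Y|=h+O(1)$.

Here a single vertex can carry a constant fraction of the crossing edges. Let $H=\{v: b_v\ge n^{3/4}\}$ be the set of \emph{hubs}, so $|H|=O(n^{1/4})$. For $v\in H$, let
\[
\alpha_v=\min\Bigl\{1,\frac{\deg(v)-b_v}{d}\Bigr\},\qquad\beta_v=\frac{b_v}{d}\,,\qquad \ve_v=\alpha_v+\beta_v-1 .
\]
These numbers satisfy
\begin{equation}\label{eq:ab}
0\le\beta_v\le\alpha_v\le1\le\alpha_v+\beta_v\,.
\end{equation}
Let $\lambda h/2$ be the number of crossing edges with no end in $H$, and let $\zeta=\sum_{v\notin H}(\deg(v)-d)/h\ge0$. All of $\lambda$, $\zeta$ and $\sum\beta_v$ are bounded.

Define a linear functional on power series by $\cL(t^N)=\varphi(N)$, where $\varphi(2j)=j\binom{2j}{j}4^{-j}$ and $\varphi(2j+1)=0$. Finally, let
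\begin{equation}\label{eq:Lambda}
\Lambda:=e^{-\lambda-\sum\ve_v}\,\cL\Bigl(e^{\lambda t}\prod_{v\in H}P_v(t)\Bigr),\qquad\text{where}\quad P_v(t)=\alpha_v^2+\beta_v^2+2\alpha_v\beta_v\,t .
\end{equation}

\begin{prop}\label{prop:few}
In case {\rm(C)} with $\kappa=O(1)$, we have $2\Psi(G)=\bigl(e^{D+\zeta}\Lambda+o(1)\bigr)\,\Gamma(h)^2$. Moreover,
\begin{equation}\label{eq:constr}
\lambda+\sum\ve_v\ge D-o(1),\qquad \frac\lambda2+\sum\beta_v\,\ge\, d+1-\min\{|X|,|Y|\}-o(1).
\end{equation}
\end{prop}

\begin{proof}
For a vertex $v$ on a side of size $m$, let $a_v=(\deg(v)-b_v)/m\ge\frac12-o(1)$. Then $\sum_v(1-a_v)=O(1)$. We have $a_v=1-o(1)$ uniformly outside $H$, and $a_v=\alpha_v+O(1/n)$ on $H$.

On a side of size $m$, the matrix with entries $A_{uv}/(ma_ua_v)$ has line sums $1+O(1/n)$. Writing $1/a_v=1+(1-a_v)/a_v$, we see that its total sum is $m+\sum(1-a_v)+o(1)$. By Lemma~\ref{lem:robust}(b,c,d,f), for $|M|=O(1)$ we get
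\begin{equation}\label{eq:w}
w(\varnothing)\sim h^2\,\Gamma(h)^2\prod_va_v^2\,e^{1-a_v},\qquad w(M)\sim w(\varnothing)\prod_{(u,v)\in M}\frac1{h\,a_ua_v}\,.
\end{equation}
We now sum Lemma~\ref{lem:glue} over $M$. The bound \eqref{eq:tail} holds here as well. It shows that the terms with $K>K_0$ contribute an arbitrarily small multiple of $\Gamma(h)^2$ when $K_0$ is large.

For fixed $K$, only $o(n^{2K})$ configurations have an arc joining two hubs, or two arcs meeting outside $H$. These are negligible. In the others, each maximal path is an arc avoiding $H$, an arc with one end at a hub, or a path of two arcs through a hub. Mark the paths from $X$ to $Y$ by $s$, and those from $Y$ to $X$ by $s'$. Let $r_v=b_v/(ha_v)$. By \eqref{eq:w}, the sum of $j(M)w(M)/w(\varnothing)$ over acyclic $M$ is, up to $o(1)$,
\[
\sum_{j}j\,[s^js'^j]\;e^{\lambda(s+s')/2}\prod_{v\in H}\bigl(1+r_v(s+s')+r_v^2\bigr)\,=\,\cL\Bigl(e^{\lambda t}\prod_{v\in H}\bigl(1+r_v^2+2r_vt\bigr)\Bigr).
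\]
Let $m_X=\sum_{v\in X\setminus H}(1-a_v)$, and define $m_Y$ in the same way. We have shown that
\begin{equation}\label{eq:pre}
\frac{2\Psi(G)}{\Gamma(h)^2}\,=\,\exp\Bigl(2-m_X-m_Y+\sum_{v\in H}(1-\alpha_v)\Bigr)\,\cL\Bigl(e^{\lambda t}\prod_{v\in H} P_v\Bigr)+o(1).
\end{equation}
Let $\zeta_X$ be the part of $\zeta$ coming from $X$. Counting the edges at $X\setminus H$ gives
\[
m_X\,=\,|X|-d-\zeta_X+\frac\lambda2+\sum_{v\in H\cap Y}\beta_v+o(1),
\]
and similarly for $Y$. Since $1-\alpha_v=\beta_v-\ve_v$, substitution in \eqref{eq:pre} gives the formula for $\Psi(G)$.

Counting the diagonal zeros and the non-edges to hubs gives $m_X\ge1+\sum_{v\in H\cap X}(1-\alpha_v)-o(1)$. Therefore,
\[
d+1-|X|\,\le\,\frac\lambda2+\sum_{v\in H\cap Y}\beta_v-\sum_{v\in H\cap X}(1-\alpha_v)+o(1),
\]
and similarly for $Y$. The sum of these two inequalities is the first part of \eqref{eq:constr}. The inequality for the smaller side implies the second part.
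\end{proof}

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:main}}

It remains to minimize $\Lambda$. The following lemma is proved in Section~\ref{sec:opt}.

\begin{lemma}\label{lem:opt}
Let $\lambda\ge0$, and let finitely many pairs $(\alpha_v,\beta_v)$ satisfy \eqref{eq:ab}. Define $\Lambda$ by \eqref{eq:Lambda}. The function $f(x):=e^{-x}\cL(e^{xt})=\frac x2e^{-x}I_1(x)$ is strictly increasing for $x\geq 0$, and the following hold.

$(i)$ If $\lambda+\sum\ve_v\ge2$, then $\Lambda\ge f\bigl(\lambda+\sum\ve_v\bigr)+c\sum\beta_v$. Here $c>0$ depends only on an upper bound for $\lambda+\sum\beta_v$.

$(ii)$ If $\lambda+\sum\ve_v\ge3$ and $\lambda/2+\sum\beta_v\ge2$, then
\[
\Lambda\,\ge\,\cL\Bigl(e^{3(t-1)}\,\frac{1+t}2\Bigr)\,=\,\frac34\,e^{-3}\bigl(I_0(3)+I_1(3)\bigr).
\]
\end{lemma}

For bounded parameters, increasing $\lambda$ by $o(1)$ changes $\Lambda$ by $o(1)$. So the error terms in \eqref{eq:constr} can be ignored when we apply the lemma.

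\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose the theorem fails. By Dirac's theorem, there is then a sequence with $n\to\infty$ and $\Psi(G)=o\bigl(\sqrt{D/n}\,\rE(n,d)\bigr)$. Apply Lemma~\ref{lem:types}. In case (R), Lemma~\ref{lem:robust}(a,e) and Theorem~\ref{thm:CK} give $\Psi(G)\ge c\,\rE(n,d)$. In case (B), Proposition~\ref{prop:B} gives the same bound. Case (C) with $\kappa\to\infty$ is excluded by Proposition~\ref{prop:many} and \eqref{eq:kappa}. In case (C) with $\kappa=O(1)$, Proposition~\ref{prop:few} and Lemma~\ref{lem:opt}$(i)$ give $\Psi(G)\ge c\,\Gamma(h)^2$. This contradicts \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil n/2\rceil$. By the bounds just used and \eqref{eq:scale}, we have $\Psi(G)/\Gamma(h)^2\to\infty$ unless we are in case (C) with $\kappa=O(1)$. So only this case needs to be considered.

\smallskip
\emph{Odd $n$.} Here $D=3$ and $d+1-\min\{|X|,|Y|\}\ge2$. Proposition~\ref{prop:few} and Lemma~\ref{lem:opt}$(ii)$ give the lower bound.

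For the upper bound, let $n=2m+1$ and take the prism $K_m\,\square\,K_2$. Add a vertex $v$ adjacent to $\lceil(m+1)/2\rceil$ vertices of one clique and $\lfloor(m+1)/2\rfloor$ vertices of the other. Then add $m/2+O(1)$ new edges between the cliques, at most two at each vertex, covering all non-neighbors of $v$. This is a Dirac graph. With $v$ placed in the first clique, we have $H=\{v\}$, $\alpha_v,\beta_v\to\frac12$, $\lambda\to3$ and $\zeta\to0$. By Proposition~\ref{prop:few}, it attains the bound.

\smallskip
\emph{Even $n$.} Take two disjoint copies of $K_h$, and $2k$ disjoint edges between them. A Hamiltonian cycle with exactly these crossing edges splits each clique into $k$ paths. There are $(2k-1)!$ pairs of pairings of the endpoints which produce a single cycle. In each clique there are $(h-k-1)!/(k-1)!$ ways to place the other vertices on the paths. This gives the formula in the theorem for the prism $G_0$. Its $k$-th term is asymptotic to $\Gamma(h)^2/\bigl(2k\,(k-1)!^2\bigr)$ for fixed $k$, and is always at most twice this value. Hence $\Psi(G_0)\sim\frac12I_1(2)\,\Gamma(h)^2$.

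Let $G$ be a Dirac graph with $\Psi(G)\le\Psi(G_0)$. We have $D=2$, so Proposition~\ref{prop:few} and Lemma~\ref{lem:opt}$(i)$ force $\sum\beta_v\to0$ and $\lambda\to2$. Thus $\kappa\to1$, and $|X|=|Y|=h$ by \eqref{eq:constr}. Every vertex $v$ now has $b_v\ge1$, and has at most $b_v-1$ non-neighbors on its own side. Let $h+r$ be the number of crossing edges, so $0\le r=o(h)$. At most $r$ edges are missing inside the two sides. If $r=0$, then $G$ is the prism. Suppose $r\ge1$.

The crossing edges contain a spanning forest of nontrivial stars. This forest has at least $h-r$ components. So a maximum matching of crossing edges has size $h-s$ with $s\le r$. Extend it to a perfect matching between $X$ and $Y$, and identify $G_0$ with the resulting prism. Then $G_1=G\cap G_0$ is obtained from $G_0$ by deleting $s$ matching edges and at most $r$ clique edges. The graph $G$ is obtained from $G_1$ by adding $r+s$ crossing edges.

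Let $\omega=\Gamma(h)^2/h$. By symmetry, a clique edge lies in at most $2\Psi(G_0)/(h-1)\sim I_1(2)\,\omega$ Hamiltonian cycles of $G_0$. By the above formula, a matching edge lies in $(I_0(2)+o(1))\,\omega$ of them.

Now let $e$ be an added edge, and fix $k$. There are at least $\binom{h-s-2}{2k-1}$ ways to choose $2k-1$ matching edges of $G_1$ disjoint from $e$. Consider the cycles counted above with these $2k$ crossing edges. A given clique edge lies in a fraction $O(1/h)$ of them, so almost all of them avoid the missing edges. Summing over $k$, the graph $G_1+e$ has at least
\[
(1-o(1))\sum_{k\ge1}\frac{\omega}{(k-1)!^2}\,=\,(I_0(2)-o(1))\,\omega
\]
Hamiltonian cycles through $e$. Therefore,
\[
\Psi(G)-\Psi(G_0)\,\ge\,\bigl[(r+s)I_0(2)-sI_0(2)-rI_1(2)-o(r)\bigr]\,\omega\,>\,0
\]
for large $n$, since $I_0(2)>I_1(2)$. This contradiction completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:opt}}\label{sec:opt}

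Let $\nu$ be the arcsine law on $[-1,1]$. Then $\varphi(N)=\frac N2\int t^Nd\nu$, and $(N+1)\int t^{N+1}d\nu=N\int t^{N-1}d\nu$. It follows that
\begin{equation}\label{eq:Lint}
\cL(e^{xt})=\frac x2I_1(x),\qquad\cL\bigl((t-1)Q\bigr)=\frac12\int(1-t)\,Q'(t)\,d\nu(t).
\end{equation}
Call $Q=\sum Q_Nt^N$ \emph{admissible} if $Q=Q_0\,e^{xt}\prod_i(1+r_it)$ with $Q_0>0$, $x\ge0$ and $r_i\in[0,1]$. Then $Q'\ge0$ on $[-1,0]$ and $Q'\ge Q_1$ on $[0,1]$. Hence
\begin{equation}\label{eq:mono}
\cL\bigl((t-1)Q\bigr)\,\ge\,\tfrac12\bigl(\tfrac12-\tfrac1\pi\bigr)Q_1\,\ge\,0.09\,Q_1 .
\end{equation}
In particular, $f$ is strictly increasing. Also, if $s=Q_1/Q_0=x+\sum r_i$, then $Q_2/Q_0\ge(s^2-s)/2$. By \eqref{eq:ab},
\[
\alpha_v\beta_v=\ve_v+(1-\alpha_v)(1-\beta_v)\ge\ve_v\,.
\]
So $P_v$ is a multiple of $1+r_vt$ with $\ve_v\le r_v\le1$.

For a series $R$ with nonnegative coefficients, let $\ell_N=\cL(t^NR)$. The ratio $\varphi(2j+2)/\varphi(2j)=1+\frac1{2j}$ decreases in $j$, and $\varphi(2)=\frac12$. So if $\ell_1,\ell_2\le\frac12$, then $\ell_N\le\cL\bigl(t^N(1+t)\bigr)$ for all $N\ge1$. In this case
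\begin{equation}\label{eq:test}
\cL\bigl((1+t-R)\,Q\bigr)\,\ge\,-\ell_0Q_0+\bigl(\tfrac12-\ell_1\bigr)Q_1+\bigl(\tfrac12-\ell_2\bigr)Q_2 .
\end{equation}
We need five such series. The values below are rounded up. They are obtained by differentiating the first formula in \eqref{eq:Lint} at $x=1$, where $I_0(1)=1.26606\ldots$ and $I_1(1)=0.56515\ldots$
\[
\begin{array}{c|ccccc}
R & e^t-1-t & t & \frac12t(1+t) & \frac23(e^t-1) & \frac13(1+t)(e^t-1)\\[2pt]\hline
\ell_0 & 0.283 & 0 & 0.25 & 0.189 & 0.306\\
\ell_1 & 0.134 & 0.5 & 0.25 & 0.423 & 0.350\\
\ell_2 & 0.416 & 0 & 0.375 & 0.278 & 0.444
\end{array}
\]

\emph{Part $(i)$.} We replace the factors $P_v$ by $e^{\ve_vt}$, one at a time. At each step let $Q$ be the product of all other factors, including $e^{\lambda t}$, and drop the index $v$. The series $Q$ is admissible, and $Q_1/Q_0\ge2-\ve\ge1$. With $R=e^t-1-t$, we have coefficientwise
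\[
P-e^{\ve t}\,\ge\,2(1-\alpha)(1-\beta)(t-1)+(\ve-\ve^2)\,t+\ve^2(1+t-R).
\]
By \eqref{eq:mono}, \eqref{eq:test} and $\cL(tQ)\ge Q_1/2$, we get
\[
\cL\bigl((P-e^{\ve t})Q\bigr)\,\ge\,0.08\,\bigl[(1-\alpha)(1-\beta)+\ve\bigr]Q_1\,=\,0.08\,\alpha\beta\,Q_1\,\ge\,0.04\,\beta\,Q_0 .
\]
Since $P_u(0)\ge\max\{\frac12,1-2\beta_u\}\ge e^{-4\beta_u}$ for all $u$, the number $Q_0$ is bounded below. Summing over the steps proves $(i)$.

\smallskip
\emph{Part $(ii)$.} Let $\theta_v=\beta_v-\ve_v/2\in[0,\frac12]$, and let $B_\theta(t)=1+2\theta(1-\theta)(t-1)$. Dropping the index, we have
\[
P=B_\theta+\eta\,(1+t),\qquad\text{where}\quad\eta=\ve+\ve^2/2 .
\]
We replace the factors $P$ with $\ve>0$ by $B_\theta\,e^{\ve t}$, one at a time. The product $Q$ of the other factors is admissible, with $Q_1\ge2Q_0$ and $Q_2\ge Q_0$.

The polynomial $B_\theta$ is a convex combination of $1$ and $(1+t)/2$. With $s=3\ve^2/(2\eta)\in[0,1]$, we have coefficientwise
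\[
(e^{\ve t}-1)/\eta\,\le\,(1-s)\,t+s\cdot\tfrac23(e^t-1).
\]
So $B_\theta(e^{\ve t}-1)/\eta$ is dominated by a convex combination of the last four series in the table. Each of them satisfies $\ell_0+2\ell_1+\ell_2\le\frac32$. By \eqref{eq:test}, no replacement increases the value of $\cL$. Thus
\[
\Lambda\,\ge\,\cL\Bigl(e^{x(t-1)}\prod B_{\theta_v}\Bigr),\qquad\text{where}\quad x=\lambda+\sum\ve_v\ge3\quad\text{and}\quad\frac x2+\sum\theta_v\ge2 .
\]
By \eqref{eq:mono}, the right side is increasing in $x$ and in each $\theta_v$. So we may assume that $x=4-2\sum\theta_v$ and $\sum\theta_v\le\frac12$. The right side then equals $\sum_rp_rc_r$, where
\[
c_r=\cL\bigl(t^re^{3(t-1)}\bigr),\qquad\sum_rp_rt^r=e^{(x-3)(t-1)}\prod B_{\theta_v}(t).
\]
Note that $(p_r)$ is a probability distribution. The function $2\theta+\log B_\theta(0)$ is convex on $[0,\frac12]$, with values $0$ and $1-\log2$ at the endpoints. Hence
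\[
\log p_0\,=\,-1+\sum_v\bigl(2\theta_v+\log B_{\theta_v}(0)\bigr)\,\le\,-\log2 .
\]
By \eqref{eq:Lint}, we have $e^3c_0=\frac32I_1(3)\approx5.93$, $e^3c_1=\frac32I_0(3)\approx7.32$, and $e^3c_2=\frac12I_0(3)+\frac32I_1(3)\approx8.37$. Also $c_{r+2}\ge c_r$, since $\varphi(N+2)\ge\varphi(N)$. Therefore $c_r\ge c_1\ge c_0$ for all $r\ge1$, and $\sum p_rc_r\ge(c_0+c_1)/2$. This proves $(ii)$. \qed

\section{Proof of Lemma~\ref{lem:robust}}\label{sec:robust}

All constants in this section may depend on $\gamma$.

\smallskip
\emph{Part} (a). Write $x_iy_j=e^{u_i+v_j}/m$, and let $L=\log(8/\gamma)$. Consider the sets
\[
S(t)=\{i:u_i\ge t\},\qquad T(t)=\{j:v_j\ge L-t\}.
\]
Suppose $S=S(t)$ and $T=T(t)$ are nonempty. Then $|S|+|T|<(1-\gamma)m$. Otherwise robustness gives $Z(S,T)\ge8|S||T|/m>\min\{|S|,|T|\}$, which is impossible. On the other hand, the entries of $Z$ in $S(t-2L)^c\times T^c$ sum to at most $e^{-L}m$. Since $Z$ is doubly stochastic, this gives $|S(t-2L)|+|T|\ge(1-\gamma/8)m$. Hence $|S(t-2L)|\ge|S(t)|+\gamma m/2$.

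Start at $t=\max u$, and decrease $t$ in steps of $2L$. After at most $2/\gamma$ steps the set $T(t)$ must be empty. So $\max u+\max v\le C$. The line sums give $u_i\ge-\max v$ and $v_j\ge-\max u$. Thus $u_i+v_j=O(1)$.

View $Z$ as a random walk on the bipartite graph of rows and columns. Its second eigenvalue is $\|B\|$. Take a set of rows $S$ and a set of columns $T$ with $|S|+|T|\le m$, and assume by symmetry that $|S|\ge|T|$. Then
\[
Z(S,T^c)\ge c\,|S||T^c|/m\ge c\,(|S|+|T|)/4 .
\]
So the conductance is bounded below, and Cheeger's inequality \cite{SJ} gives $\|B\|\le\rho<1$. We take $\rho\ge\frac12$. Since $\|B\|_F=O(1)$ and $\tr B=O(1)$, the power series for the logarithms of both determinants are bounded.

\smallskip
\emph{Part} (b). Let $a_k$ be the sum of the permanents of all $k\times k$ submatrices of $B$. Then
\[
\Phi(t):=\frac{m^m}{m!}\per\bigl(J/m+tB\bigr)=\sum_{k=0}^m\frac{m^k\,(m-k)!}{m!}\,a_kt^k .
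\]
The indicator that $i_1,\dots,i_k$ are distinct equals $\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\mathbf 1[i\circ\pi=i]$. Applying this to rows and columns, we get
\[
k!\,a_k=\sum_{\pi,\sigma\in S_k}\mathrm{sgn}(\pi\sigma)\,\mathrm{val}(\pi,\sigma).
\]
Here $(\pi,\sigma)$ is viewed as a bipartite multigraph with edge set $[k]$, whose vertices are the cycles of $\pi$ and of $\sigma$. Its value is the sum, over all labelings of the vertices by $[m]$, of the product of the entries of $B$ on the edges.

Values and signs are multiplicative over components. A vertex of degree one gives the value $0$, because $B$ has zero line sums. A cycle of length $2\ell$ has sign $+1$ and value $\tr(BB^T)^\ell$, and it arises in $(2\ell-1)!$ ways on a given edge set. By the exponential formula,
\[
\sum_ka_kt^k=F(t)\sum_kR_kt^k,\qquad\text{where}\quad F(t)=\sum_kF_kt^k=\det(\Id-t^2BB^T)^{-1/2}.
\]
Here $R_0=1$, and $k!R_k$ is the sum over pairs of derangements in which no component is a cycle.

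Consider such a multigraph with $k\ge1$ edges and $k-s$ vertices, so $s\ge1$. Suppressing the vertices of degree two leaves $V$ vertices and $V+s\le3s$ edges. A suppressed path of length $\ell$ contributes an entry of a product of $\ell$ matrices $B$ or $B^T$. The rows and columns of $B$ have norm $O(m^{-1/2})$, so this entry is at most $C\rho^\ell/m$ in absolute value. Hence $|\mathrm{val}|\le\rho^k(C_1/m)^s$ for some constant $C_1$.

Fix a large constant $L$, and suppose that $w:=Lk\le m/C_1$. Then $(C_1/m)^s\le(C_1w/m)\,w^{-s}$. The exponential generating function of derangements by the number of cycles is $\exp\bigl(w\sum_{j\ge2}x^j/j\bigr)$. Evaluating it at $x=L^{-1/2}$ gives
\[
\sum_{\pi\text{ derangement}}w^{\mathrm{cyc}(\pi)}\,\le\, k!\,L^{k/2}\exp\bigl(k/2+k/\sqrt L\bigr).
\]
Since $s=k-\mathrm{cyc}(\pi)-\mathrm{cyc}(\sigma)$, we obtain
\[
|R_k|\,\le\,\rho^k\,\frac{C_1Lk}{m}\;k!\,(e/k)^k\,e^{2k/\sqrt L}\,=\,O(\rho_1^k/m)
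\]
for a constant $\rho_1\in(\rho,1)$. Also $F_k\le F(1/\rho_1)\rho_1^k=O(\rho_1^k)$. So $a_k=F_k+O(k\rho_1^k/m)$ for $k\le m^{2/3}$. In this range $m^k(m-k)!/m!=e^{O(k^2/m)}$. Hence the terms of $\Phi(1)$ with $k\le m^{2/3}$ sum to $F(1)+o(1)$.

For the remaining terms, let $|t|=1/\rho_1$, and let $s_1,\dots,s_{m-1}$ be the singular values of $B$ on the vectors with sum zero. The singular value decomposition gives $J/m+tB=UV^*$, where
\[
U^*U=V^*V=\mathrm{diag}(1,|t|s_1,\dots,|t|s_{m-1}).
\]
For a standard complex Gaussian vector $\xi$, Wick's formula gives $\per(UV^*)=\mathbb E\prod_i(U\xi)_i\overline{(V\xi)_i}$. By the AM--GM inequality,
\[
|\Phi(t)|\,\le\,\frac{\mathbb E\|U\xi\|^{2m}}{m!}\,=\,h_m(1,|t|s_1,\dots,|t|s_{m-1})\,\le\,\prod_i\frac1{1-|t|s_i}\,=\,e^{O(\sqrt m)} .
\]
Here $h_m$ is the complete symmetric polynomial, and we used $\sum s_i\le\sqrt m\,\|B\|_F$. By Cauchy's estimate, the $k$-th coefficient of $\Phi$ is at most $\rho_1^ke^{O(\sqrt m)}$ in absolute value. So the terms with $k>m^{2/3}$ sum to $o(1)$.

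\smallskip
\emph{Part} (c). Write $x_iy_j=x_i'y_j'e^{u_i+v_j}$, where $\sum u_i=\sum v_j$. By (a), we have $u_i+v_j=O(1)$. Therefore,
\[
\sum_{i,j}(Z_{ij}-M_{ij})(u_i+v_j)\,\ge\, c\sum_{i,j}Z_{ij}(u_i+v_j)^2\,\ge\, c\,(1-\rho)\bigl(\|u\|^2+\|v\|^2\bigr).
\]
By the assumption on the line sums, the left side is $O(m^{-1/2})(\|u\|+\|v\|)$. So $\|u\|+\|v\|=O(m^{-1/2})$, which is the first claim. Next,
\[
|M|=\sum Z_{ij}e^{-u_i-v_j}=m-\sum u_i-\sum v_j+O(1/m).
\]
The second claim follows, since $\per M=e^{-\sum u_i-\sum v_j}\per Z$.

\smallskip
\emph{Part} (d). Let $k=|S|$, and let $M$ be the submatrix of $Z$ corresponding to $A'$. It has order $m-k$, line sums $1+O(1/m)$, and $|M|=m-2k+o(1)$. By (c), the typical table of $A'$ is within $o(1)$ of $M$ in Frobenius norm. So the determinants in (b) for $A$ and $A'$ agree up to $o(1)$. Now (b), (c) and Stirling's formula give $\per M\sim\per Z$, which is the claim.

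\smallskip
\emph{Part} (e). Let $Z_S$ denote a principal submatrix. Expanding into permutations, we have
\[
\sum_St^{|S|}\det(-Z_S)\per Z_{S^c}\,=\,\sum_\sigma\ \prod_iZ_{i\sigma(i)}\prod_{\text{cycles $\tau$ of }\sigma}\bigl(1-t^{|\tau|}\bigr).
\]
Differentiating at $t=1$ gives
\begin{equation}\label{eq:GJ}
m\ham Z\,=\,-\sum_S|S|\det(-Z_S)\per Z_{S^c}\,.
\end{equation}

We claim that $\per Z_{S^c}\le C^{k}\per Z$, where $k=|S|\ge1$. If $k>\gamma m/2$, this follows from $\per Z_{S^c}\le1\le e^m\per Z$. Otherwise $A_{S^c}$ is $\gamma/2$-robust. Its typical table $Z'$ has entries $Z_{ij}e^{u_i+v_j}$. Since $|Z_{S^c}|\le m-k$, Jensen's inequality gives $\sum u_i+\sum v_j\ge0$. Hence $\per Z_{S^c}\le\per Z'\le Ce^k\per Z$, by (a) and (b). This proves the claim.

By Hadamard's inequality, $\sum_{|S|=k}|\det Z_S|\le C^kk^{k/2}/k!$. So after division by $\per Z$, the terms of \eqref{eq:GJ} with $|S|=k$ are dominated by a convergent series in $k$. For fixed $k$, we have $\per Z_{S^c}\sim\per Z$ by (d). Therefore,
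\[
\frac{m\ham Z}{\per Z}\,=\,-\frac{d}{dt}\det(\Id-tZ)\Big|_{t=1}+o(1)\,=\,\det(\Id-B)+o(1),
\]
because $\det(\Id-tZ)=(1-t)\det(\Id-tB)$.

\smallskip
\emph{Part} (f). By (a), we have $\bigl(\sum x_i\bigr)\bigl(\sum y_j\bigr)\sim m$. All but $o(m)$ rows have $o(m)$ zeros, and for these rows $x_i\sim1/\sum y_j$. The same holds for columns. So all but $o(m^2)$ entries of $Z$ are asymptotic to $1/m$, and $\|B\|_F\to0$. Thus $\det(\Id-BB^T)\to1$, and $\det(\Id-B)\sim e^{-\tr B}=e^{1-\tr Z}$. Finally, $\tr Z=o(1)$ if $\tr A=o(m)$. \qed

\section{Final remarks}

\subsection{}\label{ss:credit}
We claim no novelty for the formulas in Lemma~\ref{lem:robust}. McCullagh \cite{McC} derived (b) from an expansion over pairs of set partitions. Our proof follows his expansion and adds uniform bounds for the tail. Other versions of (b) were recently proved by Duan, Lyu and Powell \cite{DLP} for positive matrices with a continuous limit, and by Li \cite{Li} for perturbations of $J$ with small line norms. The Gaussian bound for $\Phi$ is in the spirit of Han and Niles-Weed \cite{HN}. Identity \eqref{eq:GJ} is a form of the formula of Goulden and Jackson \cite{GJ}.

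\subsection{}
The use of maximum entropy edge weights for counting Hamiltonian cycles is due to Cuckler and Kahn \cite{CK}. They also showed in \cite{CK2} that the entropy determines $\Psi(G)$ up to a factor $e^{o(n)}$ for every Dirac graph. A companion problem asks for the maximum number of Hamiltonian cycles in a tournament. It was recently solved asymptotically by Divoux and Wang \cite{DW}, and their estimates may overlap with Lemma~\ref{lem:robust}. The minimum at the Dirac threshold lies outside the range of that lemma, since the spectral gap of the prism is of order $1/n$.

\subsection{}
The hub in the construction for odd $n$ resembles the large corner entries of the typical tables in \cite{LP}, in that a vanishing fraction of the indices changes the answer. For odd $n$ and no hubs, \eqref{eq:constr} forces $\lambda\ge4-o(1)$. The constant in Theorem~\ref{thm:main}$(ii)$ would then be at least $I_1(4)/e\approx3.59$ in place of $3.31$. For even $n$, on the other hand, hubs never help, by Lemma~\ref{lem:opt}$(i)$.

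\subsection{}
Three questions are left open. We have not found the exact extremal graphs for odd $n$. Our proof gives no explicit threshold for $n$ in Theorem~\ref{thm:main}$(i)$. Finally, for $D\to\infty$ with $D=o(n)$ we prove only the lower bound in Theorem~\ref{thm:all}. Theorem~\ref{thm:dense} suggests that $\Psi(n,d)\sim e\sqrt{D/n}\;\rE(n,d)$ in this range.

\end{document}
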